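# Loss of mass: a short proof of the kernel and Hardy space theorems for generalized degenerate Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui, Do and Trong proved three theorems about $L=-w^{-1}\operatorname{div}(A\nabla)+\mu$: a bound for the fundamental solution, estimates for the heat kernel, and an atomic characterization of the Hardy space $H^p_L$. We give a short proof of all three, under the same hypotheses and in the full range of exponents. The decay estimates come from one observation: heat started at $x$ loses a fixed fraction of its mass by time $\rho(x)^2$, where $\rho$ is the critical radius. The atomic decomposition is built directly from the semigroup law, without quoting any theorem on Hardy spaces.

## 1. Introduction

### 1.1. Setting and statement

Let $d\ge3$ and $w\in A_2(\mathbb R^d)$. Balls are open, $V(x,r)=w(B(x,r))$, and $L^p$ means $L^p(dw)$. Put $n=d\inf\{q>1:w\in A_q\}$. For $\lambda\ge1$,
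$$\lambda^\beta V(x,r)\lesssim V(x,\lambda r)\lesssim\lambda^\nu V(x,r).\tag{1}$$
The right inequality holds for every $\nu>n$. The left one, with some $\beta>2$, is a hypothesis.

Let $A$ be a measurable real symmetric matrix with $A(x)\xi\cdot\xi\sim w(x)|\xi|^2$. Let $d\pi=w\,d\mu$ be a nonzero positive Radon measure, and set $\Phi(x,r)=r^2\pi(B(x,r))/V(x,r)$. Assume that, for some $\delta>0$,
$$\Phi(x,r)\le C_0(r/R)^\delta\,\Phi(x,R)\qquad(0<r<R),\tag{M1}$$
$$\pi(B(x,2r))\le C_1\big(\pi(B(x,r))+r^{-2}V(x,r)\big).\tag{M2}$$
The *critical radius* is $\rho(x)=\sup\{r>0:\Phi(x,r)\le C_1\}$.

Let $L$ be the self-adjoint operator on $L^2$ given by the form $\int A\nabla u\cdot\nabla v\,dx+\int uv\,d\pi$, and let $L_0$ be the operator without the potential. Write $k_t$ for the kernel of $P_t=e^{-tL}$ and $h_t$ for the kernel of $e^{-tL_0}$. Let $\gamma\in(0,1]$ be the Hölder exponent of $h_t$, as in (H3) below. The fundamental solution of $L$ is $\Gamma=\int_0^\infty k_t\,dt$. Set
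$$g_t(x,y)=\frac{e^{-c|x-y|^2/t}}{V(x,\sqrt t)},\qquad f^*=\sup_{t>0}|P_tf|.$$

A *$(p,q)$-atom* is a function $a$ supported in a ball $B=B(x_0,r)$ with $r\le\rho(x_0)$, such that $\|a\|_q\le w(B)^{1/q-1/p}$, and $\int a\,dw=0$ if $r<\rho(x_0)/4$. For $f\in L^2$, let $\|f\|_{\mathrm{at}}$ be the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over all $L^2$-convergent expansions $f=\sum\lambda_ja_j$ in $(p,q)$-atoms. The spaces $h^{p,q}_{\mathrm{at},\rho}$ and $H^p_L$ are the completions of the subspaces of $L^2$ on which $\|f\|_{\mathrm{at}}$ and $\|f^*\|_p$, respectively, are finite.

**Theorem.** *There are $c>0$ and $\kappa\in(0,1]$ such that the following hold.*

**A.** *For $x\ne y$,*
$$0\le\Gamma(x,y)\lesssim e^{-c(|x-y|/\rho(x))^{\kappa/2}}\,\frac{|x-y|^2}{V(x,|x-y|)}.$$

**B.** *For all $x,y$ and $t>0$:*

*(i)* $0\le k_t(x,y)\lesssim g_t(x,y)\exp\big(-c(\sqrt t/\rho(x))^\kappa-c(\sqrt t/\rho(y))^\kappa\big)$.

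*(ii) If $0<\theta<\delta$, $\theta\le\gamma$ and $|y-y'|\le\sqrt t$, then*
$$|k_t(x,y)-k_t(x,y')|\lesssim_\theta(|y-y'|/\sqrt t)^\theta g_t(x,y).$$

*(iii)* $0\le h_t(x,y)-k_t(x,y)\lesssim(\sqrt t/\rho(x))^\delta g_t(x,y)$.

**C.** *If $\frac n{n+\min(\delta,\gamma)}<p\le1$ and $q\in[1,\infty]\cap(p,\infty]$, then $\|f\|_{\mathrm{at}}\sim\|f^*\|_p$ for all $f\in L^2$. Hence $h^{p,q}_{\mathrm{at},\rho}=H^p_L$.*

Parts A, B and C contain Theorems 1.1, 1.2 and 1.6 of Bui, Do and Trong [BDT]. There the decay factors in A and B(i) are arbitrary negative powers, and $\theta<\min(\delta,\gamma)$ in B(ii).

### 1.2. Previous work

For $w=1$ and $A=I$, Shen [Sh] introduced (M1) and (M2) and proved sharp exponential bounds for $\Gamma$. Wu and Yan [WY] treated the heat kernel and $H^1_L$ in that setting. For reverse Hölder potentials, see Kurata [K] for heat kernel decay, Mayboroda and Poggi [MP] for sharp bounds on $\Gamma$, and Dziubański and Zienkiewicz [DZ] and Dziubański [D] for Hardy spaces.

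The only proof I know in the present generality is that of [BDT]. Its decay estimates follow Shen's method. A Fefferman–Phong inequality, a Caccioppoli inequality and subsolution estimates give bounds for the fundamental solutions of $L+i\tau$. Fourier inversion and a bootstrap between $k_t$ and $\partial_tk_t$ then give B(i). The Fefferman–Phong route is still used in recent work on related operators, such as [HM].

Part C is proved in [BDT] by localization and comparison with $L_0$. This requires an additional Hölder estimate for $h_t-k_t$ and the local Hardy space theory of Bui, Duong and Ly [BDL]. That theory builds on Song and Yan [SY], and uses finite propagation speed and Calderón reproducing formulas.

### 1.3. What is new

The contribution is the proof, which makes three simplifications.

1. All decay follows from a bound on the single function $P_t1$ (Lemma 3), and A is obtained by integrating B(i). The Fefferman–Phong and Caccioppoli inequalities, the subsolution estimates and the operators $L+i\tau$ are not needed.
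2. One integral estimate (Lemma 2) serves for both B(ii) and B(iii).
3. The identity $P_t-P_{2t}=P_t(I-P_t)$ shows that $f^*$ controls averages of $f$ against Lipschitz bumps (Lemma 5). One Calderón–Zygmund construction then produces the atoms. There are no auxiliary Hardy spaces and no wave equation.

The slightly stronger statements in A, B(i) and B(ii) are by-products, and I do not claim that $\kappa$ is sharp.

Several ideas are borrowed. Lemma 1 is a form of Shen's lemma on $\rho$. Estimating a killed heat kernel through the survival probability $P_t1$ is familiar in probability; see for instance [CW]. Lemma 4 uses the absorption trick of Strömberg and Torchinsky [ST, Ch. V], as does [SY]. Section 5.3 adapts the classical construction of atoms in [St, Ch. III].

## 2. Background

The constant $c>0$ in $g_t$ may decrease from one occurrence to the next. With this convention and (1), $g_t(x,y)$ absorbs any fixed power of $1+|x-y|/\sqrt t$, at the cost of halving $c$. In upper bounds we may also swap $x$ and $y$, replace $t$ by a comparable time, or move $y$ by at most $\sqrt t$.

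Since $|x-y|^2/t\le|x-z|^2/(t-s)+|z-y|^2/s$, we have
$$g_{t-s}(x,z)\,g_s(z,y)\lesssim g_t(x,y)\,g_s(y,z)\qquad(0<s\le t/2).\tag{2}$$

Let $M$ be the uncentred Hardy–Littlewood maximal operator for $dw$. It is of weak type $(1,1)$ and bounded on $L^q$ for $q>1$. We have
$$\int g_t(y,z)|f(z)|\,dw(z)\lesssim\Big(1+\frac{|x-y|}{\sqrt t}\Big)^\nu Mf(x).\tag{3}$$
To see this, put $R=\sqrt t+|x-y|$, use $g_t(y,z)\lesssim(R/\sqrt t)^\nu g_{R^2}(y,z)$, and sum over dyadic annuli about $B(y,R)$.

We quote the classical estimates for the operator without potential. The kernel $h_t$ is symmetric and continuous, and
$$h_t(x,y)\lesssim g_t(x,y),\qquad\int h_t(x,y)\,dw(y)=1,\tag{H1}$$
$$h_t(x,y)\gtrsim V(x,\sqrt t)^{-1}e^{-C|x-y|^2/t},\tag{H2}$$
$$|h_t(x,y)-h_t(x,y')|\lesssim\Big(\frac{|y-y'|}{\sqrt t}\Big)^\theta\big(g_t(x,y)+g_t(x,y')\big)\qquad(0\le\theta\le\gamma).\tag{H3}$$
They follow from doubling and the weighted Poincaré inequality [FKS, Stu]. The same estimates are quoted from [D] in [BDT].

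We also use standard facts about perturbation by a positive measure. The kernel $k_t$ is symmetric, is continuous in each variable, obeys the semigroup law, and satisfies $0\le k_t\le h_t$ and Duhamel's formula
$$h_t(x,y)-k_t(x,y)=\int_0^t\!\!\int k_{t-s}(x,z)\,h_s(z,y)\,d\pi(z)\,ds.\tag{4}$$
These facts are used without proof in [BDT]. Since $\pi$ may be singular, we check them in the Appendix.

## 3. The critical radius and the comparison estimate

**Lemma 1.** *We have $0<\rho<\infty$. There is $D\ge\delta$ such that, with $\ell=D/\delta$ and $\Psi(\tau)=\tau^\delta+\tau^D$,*
$$1+R/\rho(y)\lesssim(1+R/\rho(x))^\ell\qquad(|x-y|\le R),\tag{5}$$
$$\rho(x)/\rho(y)\lesssim(1+|x-y|/\rho(x))^\ell,\tag{6}$$
$$\int g_s(x,z)\,d\pi(z)\lesssim s^{-1}\Psi(\sqrt s/\rho(x)).\tag{7}$$

*Proof.* By (M1), $\Phi(x,r)$ tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$. So $0<\rho(x)<\infty$. By definition $\Phi(x,2\rho(x))>C_1$, and by left continuity $\Phi(x,\rho(x))\le C_1$. By (M2), there is $D\ge\delta$ with $1+\Phi(x,2r)\le2^D(1+\Phi(x,r))$. These facts and (M1) give
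$$(1+r/\rho(x))^\delta\lesssim1+\Phi(x,r),\qquad\Phi(x,r)\lesssim\Psi(r/\rho(x)).$$

If $|x-y|\le R$, then $B(y,R)\subset B(x,2R)\subset B(y,3R)$, so $\Phi(y,R)\lesssim\Phi(x,2R)$. This proves (5). Taking $R=\rho(x)+|x-y|$ gives (6). Finally, by dyadic annuli, the integral in (7) is at most
$$Cs^{-1}\sum_{j\ge0}e^{-c4^j}2^{j\nu}\Phi(x,2^j\sqrt s)\lesssim s^{-1}\Psi(\sqrt s/\rho(x)).\qquad\square$$

In the rest of this section and in Section 4 we write $\tau=\sqrt t/\rho(x)$.

**Lemma 2.** *There is $K$ such that, for $0\le\theta<\delta$,*
$$\int_0^t(t/s)^{\theta/2}\int g_{t-s}(x,z)\,g_s(z,y)\,d\pi(z)\,ds\lesssim_\theta\tau^\delta(1+\tau)^Kg_t(x,y).$$

*Proof.* By (2) and (7), the times $s\le t/2$ contribute at most
$$Cg_t(x,y)\int_0^{t/2}(t/s)^{\theta/2}\,\Psi(\sqrt s/\rho(y))\,\frac{ds}s\lesssim g_t(x,y)\,\Psi(\sqrt t/\rho(y)).$$
Symmetrically, the times $s\ge t/2$ contribute at most $Cg_t(x,y)\Psi(\tau)$. By (6),
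$$\sqrt t/\rho(y)\lesssim\tau(1+\tau)^\ell(1+|x-y|/\sqrt t)^\ell,$$
and $g_t$ absorbs powers of the last factor. $\square$

**Proof of B(iii).** If $\tau\le1$, use (4) and Lemma 2 with $\theta=0$. If $\tau>1$, use $0\le k_t\le h_t$. $\square$

Integrating B(iii) in $y$ gives
$$0\le1-P_t1(x)\lesssim(\sqrt t/\rho(x))^\delta.\tag{8}$$

## 4. Loss of mass

By (8), little mass is lost at times much smaller than $\rho^2$. The surviving mass is therefore exposed to the potential, and this forces a definite loss by time $\rho^2$. We then iterate.

**Lemma 3.** *With $\kappa=1/\ell$, we have $P_t1(x)\lesssim e^{-c\tau^\kappa}$.*

*Proof.* Put $u_t=P_t1$ and $u_0=1$. Then $0\le u_t\le1$ and $u_{t+s}=P_tu_s\le u_t$.

*Step 1: there is $\eta\in(0,1)$ such that $u_{\rho(y)^2}(y)\le1-\eta$ for all $y$.*

Let $r=\rho(y)$ and $B=B(y,2r)$. By (6), $\rho\gtrsim r$ on $B$. So (8) gives $\varepsilon_0\in(0,1/2)$, independent of $y$, such that $u_s\ge1/2$ on $B$ for $s\le\varepsilon_0r^2$. For these $s$, (H2) gives $h_{r^2-s}(\cdot,y)\gtrsim1/w(B)$ on $B$. Integrating (4) in $x$, we get
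$$1-u_{r^2}(y)=\int_0^{r^2}\!\!\int u_s(z)\,h_{r^2-s}(z,y)\,d\pi(z)\,ds\gtrsim\frac{r^2\pi(B)}{w(B)}=\frac{\Phi(y,2r)}4>\frac{C_1}4.$$

*Step 2: iteration.*

We may assume that $\tau$ is large. Let $R=\sqrt t$. By (5) with $x$ and $y$ exchanged,
$$\rho(y)\le r:=CR\tau^{-\kappa}\le R\qquad\text{for }y\in B(x,R).$$
Step 1 now gives $u_{r^2}\le1-\eta$ on $B(x,R)$.

For $0<\varepsilon\le1$, let $v(y)=\exp(\varepsilon(|y-x|-R)/r)$. Then
$$v(z)\le v(y)e^{\varepsilon|y-z|/r}\le v(y)\big(1+\varepsilon e^{|y-z|/r}\big).$$
By the Gaussian bound, for a small fixed $\varepsilon$,
$$P_{r^2}v\le(1-\eta+C\varepsilon)\,v\le v\qquad\text{on }B(x,R).$$
It follows by induction on $j\ge0$ that
$$u_{jr^2}\le(1-\eta)^j+v\qquad\text{on }\mathbb R^d.$$
Indeed, outside $B(x,R)$ this holds because $v\ge1$. Inside, apply $P_{r^2}$ to the inequality for $j-1$.

Take $j=\lfloor R/r\rfloor$, so that $jr^2\le t$. Then $u_t(x)\le(1-\eta)^j+e^{-\varepsilon R/r}\lesssim e^{-c\tau^\kappa}$. $\square$

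**Proof of B(i).** By the semigroup law and Lemma 3,
$$k_t(x,y)\le P_{t/2}1(x)\,\sup_zh_{t/2}(z,y)\lesssim e^{-c\tau^\kappa}/V(y,\sqrt t).$$
The geometric mean of this bound and $k_t(x,y)\lesssim g_t(y,x)$ gives $k_t(x,y)\lesssim e^{-c\tau^\kappa}g_t(x,y)$. By symmetry the same holds with $\rho(y)$ in place of $\rho(x)$. Take the geometric mean of these two estimates. $\square$

**Proof of B(ii).** Subtract (4) at $(z,y')$ from (4) at $(z,y)$. By (H3) and Lemma 2,
$$|k_t(z,y)-k_t(z,y')|\lesssim\Big(\frac{|y-y'|}{\sqrt t}\Big)^\theta\Big(1+\frac{\sqrt t}{\rho(z)}\Big)^{K+\delta}\big(g_t(z,y)+g_t(z,y')\big).$$
By B(i), $k_t(x,z)(1+\sqrt t/\rho(z))^{K+\delta}\lesssim g_t(x,z)$. Multiply the display by $k_t(x,z)$, integrate against $dw(z)$, and use (2). This gives
$$|k_{2t}(x,y)-k_{2t}(x,y')|\lesssim(|y-y'|/\sqrt t)^\theta\big(g_{2t}(x,y)+g_{2t}(x,y')\big).$$
For $|y-y'|\le\sqrt{2t}$, this is B(ii) at time $2t$. $\square$

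**Proof of A.** Let $R=|x-y|$. Since $R/\rho(x)=\tau\cdot R/\sqrt t$,
$$(R/\rho(x))^{\kappa/2}\le\tau^\kappa+(R/\sqrt t)^\kappa\le\tau^\kappa+1+R^2/t.$$
Hence B(i) and (1) give
$$k_t(x,y)\lesssim e^{-c(R/\rho(x))^{\kappa/2}}g_t(x,y)\lesssim e^{-c(R/\rho(x))^{\kappa/2}}\,\frac{\min\{1,(R/\sqrt t)^\beta\}}{V(x,R)}.$$
Integrate in $t$, using $\beta>2$. $\square$

## 5. Hardy spaces

Let $p,q$ be as in part C. Choose $\nu>n$, $0<\theta<\min(\delta,\gamma)$ and $\sigma$ with $\nu/(\nu+\theta)<\sigma<p$. Then
$$\nu(1/p-1)<\nu(1/\sigma-1)<\theta.\tag{9}$$

### 5.1. The bound $\|f^*\|_p\lesssim\|f\|_{\mathrm{at}}$

This direction is the usual argument. If $f=\sum\lambda_ja_j$ in $L^2$, then $f^*\le\sum|\lambda_j|a_j^*$, because $k_t(x,\cdot)\in L^2$. So it suffices to prove $\|a^*\|_p\lesssim1$ for an atom $a$ on $B=B(x_0,r)$.

By (3), $a^*\lesssim Ma$. Hölder's inequality, or Kolmogorov's if $q=1$, gives
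$$\int_{2B}(a^*)^p\,dw\lesssim w(B)^{1-p/q}\|a\|_q^p\le1.$$

For $x\notin2B$ we claim that
$$|P_ta(x)|\lesssim(r/\sqrt t)^\theta g_t(x_0,x)\|a\|_1.$$
If $\sqrt t\le r$, this follows from the Gaussian bound. Otherwise write
$$P_ta(x)=\int\big(k_t(x,y)-k_t(x,x_0)\big)a(y)\,dw(y)+k_t(x,x_0)\int a\,dw.$$
Apply B(ii) to the first term. The second vanishes unless $\rho(x_0)\le4r$, and then B(i) applies. This proves the claim.

Since $\|a\|_1\le w(B)^{1-1/p}$, we get $a^*\lesssim2^{-j\theta}w(B)^{1-1/p}/w(2^jB)$ on $2^{j+1}B\setminus2^jB$. By (1) and (9),
$$\int_{(2B)^c}(a^*)^p\,dw\lesssim\sum_{j\ge1}2^{-j\theta p}\,2^{j\nu(1-p)}\lesssim1.\qquad\square$$

### 5.2. Averages against bumps

For the converse, fix $f\in L^2$ with $f^*\in L^p$, and put
$$F=\big(M[(f^*)^\sigma]\big)^{1/\sigma}.$$
This function is lower semicontinuous, and $|f|\le f^*\le F$ almost everywhere. Since $\sigma<p$ and $f^*\lesssim Mf$, the maximal theorem gives $\|F\|_p\lesssim\|f^*\|_p$ and $F\in L^2$.

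**Lemma 4.** *For all $x,y$ and $t>0$, $\ |P_tf(y)|\lesssim(1+|x-y|/\sqrt t)^{\nu/\sigma}F(x)$.*

*Proof.* Fix $x$ and write $W=1+|x-y|/\sqrt t$. Suppose first that $f$ is locally bounded. Then $Mf(x)<\infty$, so $N=\sup_{y,t}W^{-\nu/\sigma}|P_tf(y)|$ is finite by (3). We have
$$|P_{t/2}f(z)|\lesssim f^*(z)^\sigma\Big[NW^{\nu/\sigma}(1+|y-z|/\sqrt t)^{\nu/\sigma}\Big]^{1-\sigma}.$$
Integrate against $k_{t/2}(y,z)\,dw(z)$ and use (3):
$$|P_tf(y)|\lesssim(NW^{\nu/\sigma})^{1-\sigma}\int g_t(y,z)f^*(z)^\sigma\,dw(z)\lesssim W^{\nu/\sigma}N^{1-\sigma}F(x)^\sigma.$$
Thus $N\lesssim N^{1-\sigma}F(x)^\sigma$, and so $N\lesssim F(x)$.

For general $f$, apply this at time $t/2$ to $P_{t/2}f$, which is locally bounded and satisfies $(P_{t/2}f)^*\le f^*$. $\square$

A *bump* on $B=B(x_0,r)$ is a function $\phi$ that vanishes off $B$, with $|\phi|\le1$ and Lipschitz constant $\lesssim1/r$.

**Lemma 5.** *If $\phi$ is a bump on $B=B(x_0,r)$ and $r\le\rho(x_0)$, then*
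$$\Big|\int f\phi\,dw\Big|\lesssim w(B)F(x)\qquad\text{for every }x\in11B.$$

*Proof.* Let $t_j=2^{-j}r^2$. Since $P_t$ is self-adjoint and $P_tf\to f$ in $L^2$, telescoping gives
$$\int f\phi\,dw=\int(P_{t_0}f)\,\phi\,dw+\sum_{j\ge1}\int(P_{t_j}f)\,(\phi-P_{t_j}\phi)\,dw.\tag{10}$$
Let $t\le r^2$, and put $\chi(y)=e^{-c|y-x_0|^2/r^2}=w(B)g_{r^2}(x_0,y)$. Write
$$\phi(y)-P_t\phi(y)=\phi(y)\big(1-P_t1(y)\big)+\int k_t(y,z)\big(\phi(y)-\phi(z)\big)\,dw(z).$$
Since $\rho\gtrsim r$ on $B$, the first term is $O((\sqrt t/r)^\delta\mathbf 1_B)$ by (8). In the second, $|\phi(y)-\phi(z)|\lesssim|y-z|/r$, and this difference vanishes unless $|y-x_0|\le|y-z|+r$. By the Gaussian bound the second term is $O((\sqrt t/r)\chi(y))$. Hence
$$|\phi-P_t\phi|\lesssim(\sqrt t/r)^\theta\chi.\tag{11}$$

Next use $|P_tf|\le(f^*)^\sigma|P_tf|^{1-\sigma}$, and bound the last factor by Lemma 4. Since $1+|x-y|/\sqrt t\lesssim(r/\sqrt t)(1+|y-x_0|/r)$, we obtain from (3)
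$$\begin{aligned}\int|P_tf|\,\chi\,dw&\lesssim(r/\sqrt t)^{\nu(1/\sigma-1)}F(x)^{1-\sigma}\,w(B)\int g_{r^2}(x_0,y)f^*(y)^\sigma\,dw(y)\\&\lesssim(r/\sqrt t)^{\nu(1/\sigma-1)}\,w(B)F(x).\end{aligned}$$
By this, (11) and $|\phi|\lesssim\chi$, the term of (10) with index $j\ge0$ is at most $C2^{-j(\theta-\nu(1/\sigma-1))/2}w(B)F(x)$ in absolute value. The sum converges by (9). $\square$

### 5.3. The bound $\|f\|_{\mathrm{at}}\lesssim\|f^*\|_p$

Every $(p,\infty)$-atom is a $(p,q)$-atom, so we may take $q=\infty$. We use Whitney balls for the level sets of $F$, with radii capped by $\rho$.

**Whitney balls.** The function $\tilde\rho(x)=\inf_y(\rho(y)+|x-y|)$ is 1-Lipschitz, and $\rho\lesssim\tilde\rho\le\rho$ by (6). For $j\in\mathbb Z$ put
$$\Omega_j=\{F>2^j\},\qquad\rho_j=\min\{\tilde\rho,\operatorname{dist}(\cdot,\Omega_j^c)\}.$$
The set $\Omega_j$ is open, $\rho_j$ is 1-Lipschitz, and $\rho_{j+1}\le\rho_j$.

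Among the balls $B=B(x_B,r_B)$ with $x_B\in\Omega_j$ and $r_B=\rho_j(x_B)/10$, choose a maximal family $\mathcal W_j$ for which the balls $\frac18B$ are disjoint. We regard each ball as labelled by its level $j$. By maximality, each $x\in\Omega_j$ satisfies $|x-x_B|<(\rho_j(x)+\rho_j(x_B))/80$ for some $B\in\mathcal W_j$, and then $x\in\frac12B$. On $5B$ we have $5r_B<\rho_j<15r_B$. So the balls $5B$ lie in $\Omega_j$, and they have bounded overlap by a volume count.

Divide the functions $(1-|x-x_B|/r_B)_+$ by their sum on $\Omega_j$. This gives bumps $\phi_B\ge0$ on the balls $B$ with
$$\sum_{B\in\mathcal W_j}\phi_B=\mathbf 1_{\Omega_j},\qquad\int\phi_B\,dw\sim w(B).$$

**Averaging operators.** Call $B\in\mathcal W_j$ *small* if $\rho_j(x_B)<\tilde\rho(x_B)$. In that case $11B$ meets $\Omega_j^c$, so Lemma 5 gives
$$\Big|\int f\phi\,dw\Big|\lesssim2^jw(B)\qquad\text{for every bump }\phi\text{ on }B.\tag{12}$$
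Set $m_B(v)=\int v\phi_B\,dw\big/\int\phi_B\,dw$ if $B$ is small, and $m_B(v)=0$ otherwise. Define
$$E_jv=v\mathbf 1_{\Omega_j^c}+\sum_{B\in\mathcal W_j}m_B(v)\phi_B.$$
By (12), $|E_jf|\lesssim2^j$ almost everywhere. Also $E_jf=f$ off $\Omega_j$. Hence $f=\sum_{j\in\mathbb Z}(E_{j+1}f-E_jf)$ almost everywhere. Since $\Omega_{j+1}\subset\Omega_j$,
$$E_{j+1}f-E_jf=\sum_{B\in\mathcal W_j}b_B,\qquad b_B:=E_{j+1}(f\phi_B)-m_B(f)\phi_B.$$
We check that each $b_B$ is a multiple of an atom.

**Support and size.** If $B'\in\mathcal W_{j+1}$ meets $B\in\mathcal W_j$, then $10r_{B'}\le\rho_j(x_{B'})\le11r_B+r_{B'}$. So $r_{B'}\le\frac32r_B$ and $B'\subset4B$, and $\phi_B\phi_{B'}$ is a bump on $B'$. By (12), $|m_{B'}(f\phi_B)|\lesssim2^j$ and $|m_B(f)|\lesssim2^j$. Since $|f|\le2^{j+1}$ almost everywhere off $\Omega_{j+1}$,
$$|b_B|\lesssim2^j\mathbf 1_{4B}.$$

**Cancellation.** Suppose that $B$ and all the balls $B'\in\mathcal W_{j+1}$ meeting it are small. Then
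$$\int b_B\,dw=\int_{\Omega_{j+1}^c}f\phi_B\,dw+\sum_{B'}\int f\phi_B\phi_{B'}\,dw-\int f\phi_B\,dw=0.$$
We attach $b_B$ to the ball $5B$, whose radius is at most $\rho(x_B)$.

Otherwise one of these balls is not small. Its centre $z\in4B$ satisfies $\tilde\rho(z)\le15r_B$, so $\tilde\rho(x_B)\le19r_B$. Thus $10r_B\le\rho(x_B)\lesssim r_B$. We attach $b_B$ to $B(x_B,\rho(x_B))$, on which no cancellation is required.

**Summation.** In both cases $b_B=\lambda_Ba_B$, where $a_B$ is a $(p,\infty)$-atom and $\lambda_B=C2^jw(B)^{1/p}$. By bounded overlap,
$$\sum_j\sum_{B\in\mathcal W_j}|b_B|\lesssim\sum_j2^j\mathbf 1_{\Omega_j}\lesssim F\in L^2.$$
So $f=\sum\lambda_Ba_B$ in $L^2$, in any order, by dominated convergence. Finally,
$$\sum_j\sum_{B\in\mathcal W_j}\lambda_B^p\lesssim\sum_j2^{jp}w(\Omega_j)\lesssim\|F\|_p^p\lesssim\|f^*\|_p^p.$$
This proves part C and completes the proof of the Theorem. $\square$

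## Appendix. The standard facts about $k_t$ and $\Gamma$

Lemmas 1 and 2 concern only $w$ and $\pi$, so we may use them here. Write $H_t=e^{-tL_0}$.

**The form.** The form of $L_0$ is a regular Dirichlet form on $W^{1,2}_w$. By (6) and (7), $\int_0^\infty e^{-s}\int h_s(\cdot,z)\,d\pi(z)\,ds$ is locally bounded. So $\pi$ has finite energy on each ball and charges no set of capacity zero [FOT, §§2.2, 4.2]. For such a Radon measure, the perturbed form is closed on $W^{1,2}_w\cap L^2(\pi)$, with quasi-continuous representatives understood. It has core $C_c^\infty$, and $0\le P_tf\le H_tf$ for $f\ge0$ [FOT, §6.1].

**The kernel and (4).** Let $f,v\in L^2\cap L^\infty$, with $v$ compactly supported. By (7), $H_sv\in L^2(\pi)$. Therefore $\frac d{ds}\langle P_{t-s}f,H_sv\rangle=\int P_{t-s}f\cdot H_sv\,d\pi$. Integrating in $s$ gives, for almost every $y$,
$$H_tf(y)-P_tf(y)=\int_0^t\!\!\int P_{t-s}f(z)\,h_s(z,y)\,d\pi(z)\,ds.\tag{13}$$
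The right side is continuous in $y$, by (7) and (H3) with $0<\theta<\delta$. So $P_tf$ has a continuous version, for which (13) holds everywhere.

By the Riesz representation theorem, $P_tf(y)=\langle f,e_{t,y}\rangle$ with $0\le e_{t,y}\le h_t(\cdot,y)$. The semigroup law gives $e_{t+s,y}=P_se_{t,y}$, whose continuous version is $k_{t+s}(x,y)=\langle e_{s,x},e_{t,y}\rangle$. These formulas give symmetry, continuity in each variable and the semigroup law for $k_t$.

Now (13) gives (4) for each $y$ and almost every $x$. Both sides of (4) are continuous in $x$. For the right side, use dominated convergence on $\varepsilon<s<t-\varepsilon$; by (2) and (7), the other times contribute $O(\varepsilon^{\delta/2})$, locally uniformly. So (4) holds everywhere.

**The fundamental solution.** Let $0\le f\in L^2$ have compact support. As $\varepsilon\downarrow0$, the functions $(L+\varepsilon)^{-1}f$ increase to $u=\int\Gamma(\cdot,y)f(y)\,dw(y)$. By part A and Schur's test, $u\in L^2_{\rm loc}$. Their energies are at most $\langle f,u\rangle<\infty$. Passing to a weak limit shows that $u$ is the finite-energy weak solution of $Lu=f$. Thus $\Gamma$ is the fundamental solution as defined in [BDT].

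## References

[BDT] T. A. Bui, T. D. Do, N. N. Trong, *Heat kernels of generalized degenerate Schrödinger operators and Hardy spaces*, arXiv:2009.02976.

[BDL] T. A. Bui, X. T. Duong, F. K. Ly, *Maximal function characterizations for new local Hardy-type spaces on spaces of homogeneous type*, Trans. Amer. Math. Soc. 370 (2018).

[CW] X. Chen, J. Wang, *Sharp two-sided heat kernel estimates for Schrödinger operators with decaying potentials*, arXiv:2401.09005.

[D] J. Dziubański, *Note on $H^1$ spaces related to degenerate Schrödinger operators*, Illinois J. Math. 49 (2005).

[DZ] J. Dziubański, J. Zienkiewicz, *$H^p$ spaces associated with Schrödinger operators with potentials from reverse Hölder classes*, Colloq. Math. 98 (2003).

[FKS] E. Fabes, C. Kenig, R. Serapioni, *The local regularity of solutions of degenerate elliptic equations*, Comm. Partial Differential Equations 7 (1982).

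[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[HM] A. Hejna-Łyżwa, S. Mukherjee, *$L^p$ estimates for Dunkl–Schrödinger operators*, arXiv:2610.08371.

[K] K. Kurata, *An estimate on the heat kernel of magnetic Schrödinger operators and uniformly elliptic operators with non-negative potentials*, J. London Math. Soc. 62 (2000).

[MP] S. Mayboroda, B. Poggi, *Exponential decay estimates for fundamental solutions of Schrödinger-type operators*, arXiv:1801.05499.

[Sh] Z. Shen, *On fundamental solutions of generalized Schrödinger operators*, J. Funct. Anal. 167 (1999).

[SY] L. Song, L. Yan, *Maximal function characterizations for Hardy spaces associated to nonnegative self-adjoint operators on spaces of homogeneous type*, arXiv:1605.07701.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[ST] J.-O. Strömberg, A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.

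[Stu] K.-T. Sturm, *Analysis on local Dirichlet spaces III. The parabolic Harnack inequality*, J. Math. Pures Appl. 75 (1996).

[WY] L. Wu, L. Yan, *Heat kernels, upper bounds and Hardy spaces associated to the generalized Schrödinger operators*, J. Funct. Anal. 270 (2016).
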